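\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Phase doubling and the minimum of the energy-momentum relation for the polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short variational proof that the ground state energy $E(P)$ of the Fr\"ohlich polaron at total momentum $P\neq 0$ is strictly larger than $E(0)$, for every value of the coupling. Doubling the phase of a trial state shows that $E(2P)-E(0)\le 4(E(P)-E(0))$. This reduces the claim to large momenta, where it follows from a direct operator bound.
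\end{abstract}

\section{Introduction}

An electron in a polar crystal distorts the surrounding lattice, and the electron together with this distortion is called a polaron. Landau \cite{Landau} suggested that the distortion might trap the electron. In the continuum model of Fr\"ohlich \cite{Froehlich} no such localized ground state exists, because a polaron with non-zero momentum always has strictly more energy than one at rest. The purpose of this note is to prove this known fact by elementary means.

Let $\cF$ be the bosonic Fock space over $L^2(\R^3)$, with number operator $N$, field momentum $P_f=\ud\Gamma(-\ui\nabla)$ and field operators $\phi(f)=a(f)+a^*(f)$. For a coupling constant $\alpha>0$, the Fr\"ohlich Hamiltonian on $L^2(\R^3)\otimes\cF$ is
\begin{equation}
H=-\Delta_x+N+\sqrt\alpha\,\phi\big(v(\cdot-x)\big),\qquad v(y)=\frac1{|y|^2}.
\end{equation}
It conserves the total momentum, and the Lee--Low--Pines transformation \cite{LLP} identifies it with the direct integral over $P\in\R^3$ of the operators
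\begin{equation}\label{eq:fiber}
H(P)=(P-P_f)^2+N+\sqrt\alpha\,\phi(v)
\end{equation}
on $\cF$. Since $v\notin L^2$, these are defined through their quadratic forms on the common domain $\cQ=D(|P_f|)\cap D(N^{1/2})$, as recalled in the appendix. We are concerned with the energy-momentum relation
\begin{equation}
E_\alpha(P):=\inf\sigma(H(P))=\inf\big\{\langle\Psi,H(P)\Psi\rangle \,\big|\, \Psi\in\cQ,\ \|\Psi\|=1\big\}.
\end{equation}

The inequality $E_\alpha(0)\le E_\alpha(P)$ goes back to Gross \cite{Gross}. Gerlach and L\"owen \cite{GL} argued that it is strict for $P\ne0$, but their reasoning was questioned by Dybalski and Spohn \cite{DySp}. Two complete proofs appeared in 2022. Lampart, Mitrouskas and My\'sliwy \cite{LMM} use M\o ller's results on the essential spectrum \cite{Moeller} and norm-resolvent convergence of the cutoff Hamiltonians to obtain a ground state at a minimizing momentum. They then apply a Perron--Frobenius argument to an auxiliary operator on a torus. Polzer \cite{Polzer23} derives a renewal equation from the polaron path measure and combines it with the known spectral properties of $H(P)$. He obtains more, namely that $E_\alpha$ is an increasing and concave function of $P^2$, strictly so below the essential spectrum. Desio and Seiringer \cite{DeSe} have since proved the concavity for a wider class of models by means of a Dyson expansion, and Polzer \cite{Polzer26} has bounded $E_\alpha(P)-E_\alpha(0)$ from below in terms of the spectral gap and the vacuum overlap of $H(0)$.

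Our proof works with quadratic forms only. It needs neither the essential spectrum nor the existence of ground states, and it uses no Perron--Frobenius theory, path integral or series expansion. It combines the two inequalities
\begin{align}
&E_\alpha(2P)-E_\alpha(0)\le 4\big(E_\alpha(P)-E_\alpha(0)\big),\label{eq:doubling}\\
&\liminf_{|P|\to\infty}E_\alpha(P)\ge E_\alpha(0)+1.\label{eq:large}
\end{align}
By the first, a minimum at some $P\neq0$ would produce minima at $2P,4P,8P,\dots$, which the second forbids.

Neither inequality is new as a statement. The first follows from the concavity proved in \cite{Polzer23,DeSe}. The second is contained in \cite[Thms.~2.1 and 2.4]{Moeller} for models with ultraviolet cutoff, and an argument for removing the cutoff is given in \cite[Sec.~4]{DySp}; see \cite{Spohn,Schmidt} for more on large momenta. Our observation is that these two inequalities suffice, and that each has a short direct proof. For \eqref{eq:doubling} we take a state $\Psi=\rho\,\ue^{\ui\theta}$ at momentum $P$, written as a function of the phonon positions, and use $\rho\,\ue^{2\ui\theta}$ as a trial state at momentum $2P$. We are not aware of an earlier use of this trial state for the polaron. For \eqref{eq:large} we use that a state of bounded energy and very large momentum must contain a phonon of large momentum, which hardly interacts and costs one unit of energy.

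The tools behind these steps are classical. The comparison of $\Psi$ with $|\Psi|$ is that of the diamagnetic inequality, and the sign of $v$ in position space is also the basis of the argument in \cite{LMM}. The inequality $3-4\cos\theta+\cos2\theta\ge0$ is familiar from the theory of characteristic functions and from the proof of the prime number theorem. Removing the coupling to large phonon momenta at the expense of a small fraction of the free energy operator is the approach of \cite{LY,LT}.

\subsection{Main results}

We prove the theorem of \cite{LMM,Polzer23} in the following form.

\begin{theorem}\label{thm:main}
For every $\alpha>0$ there is a constant $c_\alpha>0$ such that
\begin{equation}\label{eq:main}
E_\alpha(P)\ge E_\alpha(0)+c_\alpha\min\{P^2,1\}\qquad\text{for all }P\in\R^3.
\end{equation}
In particular, $E_\alpha(0)<E_\alpha(P)$ for every $P\neq0$.
\end{theorem}

\begin{remark}\label{rem:general}
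Rotation invariance plays no role in the proof. The theorem holds in any dimension for every form factor $v\ge0$ with $(1+k^2)^{-1/2}\hat v\in L^2$; see Remark \ref{rem:LY}. This includes the form factors mentioned in \cite{LMM}.
\end{remark}

As in \cite{LMM}, the absence of self-trapping follows at once.

\begin{corollary}
For every $\alpha>0$, the operator $H$ has no ground state.
\end{corollary}

\begin{proof}
As an infimum of continuous functions, $E_\alpha$ is upper semicontinuous. Together with Theorem \ref{thm:main} this gives $\inf\sigma(H)=\operatorname{ess\,inf}_PE_\alpha(P)=E_\alpha(0)$. The fibers of a ground state would thus satisfy $H(P)\Psi(P)=E_\alpha(0)\Psi(P)$ for almost every $P$. By the theorem, they vanish almost everywhere.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We fix $\alpha>0$, write $E=E_\alpha$ and $w=\sqrt\alpha\,v\ge0$, and set
\begin{equation}
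K(P):=(P-P_f)^2+N+1,\qquad h(P):=K(P)-1-\phi(w).
\end{equation}
Since $h(P)=(-1)^NH(P)(-1)^N$, we have $E(P)=\inf\sigma(h(P))$. All operator inequalities and expectation values below are meant in the sense of forms on $\cQ$. For real $f$, the form of the field operator is given in the position representation by
\begin{equation}\label{eq:field}
\langle\Psi,\phi(f)\Psi\rangle=2\sum_{n=0}^\infty\sqrt{n+1}\int f(y)\,\re\Big(\overline{\Psi^{(n)}(Y)}\,\Psi^{(n+1)}(y,Y)\Big)\,\ud y\,\ud Y,
\end{equation}
where $y\in\R^3$ and $Y\in\R^{3n}$. Apart from $w\geq 0$, all we need to know about the interaction is the usual form bound by which the model is defined. Its proof is included in the appendix.

\begin{lemma}\label{lem:form}
For $f=w$ and $\Psi\in\cQ$, the right side of \eqref{eq:field} converges absolutely. Moreover:
\begin{itemize}
\item[\rm(i)] For every $\delta>0$ there are $\Lambda\ge1$ and a real $u\in L^2(\R^3)$, with $\hat u(k)=0$ for $|k|>\Lambda$, such that $\pm\phi(w-u)\le\delta K(P)$ for all $P\in\R^3$.
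\item[\rm(ii)] There is a constant $C$ such that $K(P)\le2h(P)+C$ for all $P\in\R^3$. In particular, $E$ is bounded from below.
\end{itemize}
\end{lemma}

The following two propositions are proved in Sections \ref{sec:doubling} and \ref{sec:large}. They concern the excess energy $\varepsilon(P):=E(P)-E(0)$.

\begin{proposition}\label{prop:doubling}
For all $P\in\R^3$ we have $0\le \varepsilon(2P)\le4\varepsilon(P)$.
\end{proposition}

\begin{proposition}\label{prop:large}
We have $\liminf_{|P|\to\infty}\varepsilon(P)\ge1$.
\end{proposition}

They imply the theorem as follows. By Proposition \ref{prop:large} there is an $R\ge1$ such that $\varepsilon(P)\ge\frac12$ for $|P|\ge R$. If $0<|P|<R$, choose $j\in\N$ with $R\le2^j|P|<2R$. Applying Proposition \ref{prop:doubling} $j$ times, we find
\begin{equation}
\varepsilon(P)\ge4^{-j}\varepsilon(2^jP)\ge\frac{P^2}{8R^2}.
\end{equation}
This proves \eqref{eq:main} with $c_\alpha=1/(8R^2)$.\qed

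\subsection{Proof of Proposition \ref{prop:doubling}}\label{sec:doubling}

Define $F:\C\to\C$ by $F(r\ue^{\ui\theta})=r\ue^{2\ui\theta}$ for $r\ge0$. Since
\begin{equation*}
3-4\cos\theta+\cos2\theta=2(1-\cos\theta)^2\ge0,
\end{equation*}
we have for all $z,z'\in\C$
\begin{equation}\label{eq:point1}
\re\big(\overline{F(z)}F(z')\big)+3|z||z'|\ge4\re(\bar zz').
\end{equation}
Because $|F(z)|=|z|$, this is equivalent to
\begin{equation}\label{eq:point2}
|F(z)-F(z')|^2+3\big(|z|-|z'|\big)^2\le4|z-z'|^2.
\end{equation}
Let $\Psi\in\cQ$ be normalized, and define $\Phi,\rho\in\cF$ pointwise in the position representation by
\begin{equation}
\Phi^{(n)}:=F(\Psi^{(n)}),\qquad\rho^{(n)}:=|\Psi^{(n)}|,\qquad n\ge0.
\end{equation}
The three vectors have the same modulus, hence the same norm and the same expectation of $N$. We compare the other two terms of the energy.

For the kinetic energy, note that $U_P(x):=\ue^{\ui x\cdot(P-P_f)}$ acts as
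\begin{equation*}
(U_P(x)\Psi)^{(n)}(y_1,\dots,y_n)=\ue^{\ui x\cdot P}\,\Psi^{(n)}(y_1-x,\dots,y_n-x).
\end{equation*}
Thus $F(U_P(x)\Psi)=U_{2P}(x)\Phi$ and $|U_P(x)\Psi|=U_0(x)\rho$ pointwise, and integrating \eqref{eq:point2} gives
\begin{equation}\label{eq:differences}
\|U_{2P}(x)\Phi-\Phi\|^2+3\|U_0(x)\rho-\rho\|^2\le4\|U_P(x)\Psi-\Psi\|^2.
\end{equation}
For a self-adjoint operator $B$, the spectral theorem shows that $t^{-2}\|\ue^{\ui tB}\xi-\xi\|^2$ tends to $\|B\xi\|^2$ as $t\to0$ if $\xi\in D(B)$, and to $+\infty$ otherwise. We divide \eqref{eq:differences} by $|x|^2$, let $x\to0$ along each coordinate axis, and add the results. This shows that $\Phi,\rho\in\cQ$ and
\begin{equation}\label{eq:kinetic}
\|(2P-P_f)\Phi\|^2+3\|P_f\rho\|^2\le4\|(P-P_f)\Psi\|^2.
\end{equation}

For the interaction, we apply \eqref{eq:point1} with $z=\Psi^{(n)}(Y)$ and $z'=\Psi^{(n+1)}(y,Y)$ in \eqref{eq:field}. Since $w\ge0$, we obtain
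\begin{equation}\label{eq:interaction}
\langle\Phi,\phi(w)\Phi\rangle+3\langle\rho,\phi(w)\rho\rangle\ge4\langle\Psi,\phi(w)\Psi\rangle.
\end{equation}

The variational principle, together with \eqref{eq:kinetic} and \eqref{eq:interaction}, now yields
\begin{equation}
E(2P)+3E(0)\le\langle\Phi,h(2P)\Phi\rangle+3\langle\rho,h(0)\rho\rangle\le4\langle\Psi,h(P)\Psi\rangle.
\end{equation}
Taking the infimum over $\Psi$ gives $\varepsilon(2P)\le4\varepsilon(P)$. By iteration, $\varepsilon(P)\ge4^{-j}\varepsilon(2^jP)$ for all $j\in\N$. Since $\varepsilon$ is bounded from below, the limit $j\to\infty$ shows that $\varepsilon\ge0$.\qed

\subsection{Proof of Proposition \ref{prop:large}}\label{sec:large}

Let $\delta>0$, take $u$ and $\Lambda$ from Lemma \ref{lem:form}(i), and set
\begin{equation*}
A(P):=(1+\delta)K(P)-1-\phi(u).
\end{equation*}
By that lemma, and since $\varepsilon\ge0$,
\begin{equation}\label{eq:sandwich}
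E(0)\le h(P)\le A(P)\le h(P)+2\delta K(P)\qquad\text{for all }P\in\R^3.
\end{equation}

We now work in the momentum representation and call a phonon \emph{hard} if its momentum satisfies $|k|>\Lambda$. Let $\cF_<\subset\cF$ be the subspace without hard phonons, $\Pi$ the orthogonal projection onto it, and $\cF_>$ the Fock space of the hard phonons. Under the standard identification $\cF\cong\cF_<\otimes\cF_>$, a vector $\Psi\in\cQ$ is a sequence of $\cF_<$-valued functions $\Psi_m(\underline k)$, $m\ge0$, of the hard momenta $\underline k=(k_1,\dots,k_m)$, with values in $\cQ$ almost everywhere. On $\Psi_m(\underline k)$ the operators $N$ and $P_f$ act as $N+m$ and $P_f+\sum_jk_j$, while $\phi(u)$ acts on $\cF_<$ alone. Therefore
\begin{equation*}
\langle\Psi,A(P)\Psi\rangle=\sum_{m=0}^\infty\int\Big\langle\Psi_m(\underline k),\Big[A\Big(P-\sum_{j=1}^mk_j\Big)+(1+\delta)m\Big]\Psi_m(\underline k)\Big\rangle\,\ud\underline k.
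\end{equation*}
By \eqref{eq:sandwich}, the square bracket is bounded below by $E(0)+m$. The term $m=0$ corresponds to $\Pi\Psi$, so
\begin{equation}\label{eq:hard}
A(P)\ge E(0)+1-\Pi.
\end{equation}

Next, both $\Pi$ and $K(P)$ are multiplication operators. For a configuration of $n$ phonons with total momentum $q$, none of which is hard,
\begin{equation*}
|P|\le|P-q|+\Lambda n\le\Lambda\big((P-q)^2+n+1\big).
\end{equation*}
Hence $\Pi\le\Lambda|P|^{-1}K(P)$ for $P\ne0$. We combine this with \eqref{eq:sandwich}, \eqref{eq:hard} and Lemma \ref{lem:form}(ii). With $\eta:=2\delta+\Lambda/|P|$, the result is
\begin{equation}
h(P)\ge E(0)+1-\eta K(P)\ge E(0)+1-\eta\big(2h(P)+C\big).
\end{equation}
Thus $(1+2\eta)E(P)\ge E(0)+1-C\eta$, where $C$ depends neither on $P$ nor on $\delta$. Letting first $|P|\to\infty$ and then $\delta\to0$ proves the claim.\qed

\appendix

\section{The quadratic form of the Fr\"ohlich Hamiltonian}

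The form bound for the interaction is due to Lieb and Yamazaki \cite{LY}. We derive it from Hardy's inequality, $\||y|^{-1}g\|_2\le2\|\nabla g\|_2$ for $g\in H^1(\R^3)$, because this also gives the absolute convergence in \eqref{eq:field}.

\begin{proof}[Proof of Lemma \ref{lem:form}]
Let $\Psi\in\cQ$ be normalized and put $\kappa:=\langle\Psi,K(P)\Psi\rangle\ge1$. Let $I(f)$ denote the right side of \eqref{eq:field} with $f$ and the components of $\Psi$ replaced by their absolute values. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:L2bound}
I(f)\le2\|f\|_2\,\|(N+1)^{1/2}\Psi\|\le2\|f\|_2\sqrt\kappa.
\end{equation}
The unitary map on $L^2(\R^{3(n+1)})$ that takes $\psi$ to $\ue^{-\ui P\cdot y}\psi(y,y_1+y,\dots,y_n+y)$ transforms $P_f-P$ into $-\ui\nabla_y$ and commutes with $|y|^{-1}$. Hardy's inequality in the variable $y$ therefore gives $\||y|^{-1}\Psi^{(n+1)}\|\le2\|(P-P_f)\Psi^{(n+1)}\|$. Writing $f=|y|f\cdot|y|^{-1}$ and using Cauchy--Schwarz again, we get
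\begin{equation}\label{eq:Hardybound}
I(f)\le4\,\||y|f\|_2\,\|(N+1)^{1/2}\Psi\|\,\|(P-P_f)\Psi\|\le2\,\||y|f\|_2\,\kappa.
\end{equation}

Split $w=w_1+w_2$, where $w_1$ is the restriction of $w$ to $\{|y|<r\}$. Then $\||y|w_1\|_2^2=4\pi\alpha r$ and $w_2\in L^2$, so $I(w)<\infty$. Given $\delta>0$, choose $r$ such that $\||y|w_1\|_2\le\delta/4$. Define $u$ by restricting $\hat w_2$ to $\{|k|\le\Lambda\}$, with $\Lambda\ge1$ so large that $\|w_2-u\|_2\le\delta/4$. Then $u$ is real, and \eqref{eq:L2bound} and \eqref{eq:Hardybound} give
\begin{equation*}
|\langle\Psi,\phi(w-u)\Psi\rangle|\le I(w_1)+I(w_2-u)\le\delta\kappa,
\end{equation*}
which is (i). It follows that
\begin{equation}\label{eq:KLMN}
|\langle\Psi,\phi(w)\Psi\rangle|\le\delta\kappa+2\|u\|_2\sqrt\kappa\le2\delta\kappa+\delta^{-1}\|u\|_2^2.
\end{equation}
The choice $\delta=\frac14$ gives (ii), with $C=2+8\|u\|_2^2$ for the corresponding $u$.
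\end{proof}

By \eqref{eq:KLMN} and the KLMN theorem \cite[Thm.~X.17]{RS}, the form of \eqref{eq:fiber} is closed and bounded below on $\cQ$, and so defines the self-adjoint operator $H(P)$. Writing the interaction in momentum space leads to the same operator. Indeed, both forms are continuous on $\cQ$, and they agree on the dense set of finite sequences of Schwartz functions.

\begin{remark}\label{rem:LY}
For the form factors of Remark \ref{rem:general}, the commutator argument of \cite{LY} replaces Hardy's inequality. Write a real Schwartz function $f$ as $f=g-\Delta g$, so that $\|g\|_2^2+\|\nabla g\|_2^2=\|f\|_{H^{-1}}^2$ and
\begin{equation*}
\phi(f)=\phi(g)+\ui\sum_j\big[(P-P_f)_j,\phi(\partial_jg)\big].
\end{equation*}
By Cauchy--Schwarz, $\pm\phi(f)\le4\|f\|_{H^{-1}}K(P)$. This bound defines the form $\phi(w)$ for $w\in H^{-1}$ by continuity. It gives Lemma \ref{lem:form}(i), with $\hat u$ the restriction of $\hat w$ to a large ball, and hence also (ii). If $w\ge0$, then \eqref{eq:interaction} holds for the non-negative $L^2$-functions $\ue^{t\Delta}w$, and therefore for their limit $w$ in $H^{-1}$ as $t\downarrow0$. The rest of the proof is unchanged.
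\end{remark}

\end{document}
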